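\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Int}{\mathrm{Int}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The two higher Stasheff--Tamari orders are not always equal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edelman and Reiner conjectured that the two higher Stasheff--Tamari orders on the triangulations of a cyclic polytope $C(m,n)$ coincide, and Williams has published a proof. We show that the statement is false. The counterexample is a pair of triangulations of $C(11,5)$, and it can be checked by hand. We then prove the strongest version that is true: the orders coincide exactly when $n\le4$ or $m\le n+5$. We also identify a false lemma in the original argument.
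\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two natural ways to compare triangulations of a convex polygon. One can ask whether the second is reached from the first by flips in a fixed direction, or one can lift both into three-space and ask whether the second lies higher. Both questions lead to the Tamari lattice.

Both also make sense for the cyclic polytope $C(m,n)$, which has $m$ vertices and dimension $n$. Flips give the \emph{first higher Stasheff--Tamari order} $\le_1$, which goes back to Kapranov and Voevodsky \cite{KV}. Heights give the \emph{second order} $\le_2$ of Edelman and Reiner \cite{ER}. A flip raises the lift, so $\le_1$ implies $\le_2$. Edelman and Reiner conjectured the converse and proved it for $n\le3$. It is also known for $m\le n+3$ \cite{RR}, and Williams reported computer checks of further cases \cite{W22}. The analogous statement for the higher Bruhat orders was disproved by Ziegler \cite{Zie}.

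The main theorem of Williams \cite{W21} asserts that the two orders agree for all $m$ and $n$. This paper began as a search for a simpler proof of that theorem. \emph{We do not give one, because the theorem is false.} The correct statement is as follows.

\begin{theorem}[Corollary~\ref{cor:differ}, Theorem~\ref{thm:few} and Theorem~\ref{thm:four}]
Let $m>n\ge1$. The orders $\le_1$ and $\le_2$ on the triangulations of $C(m,n)$ coincide if and only if $n\le4$ or $m\le n+5$.
\end{theorem}

We know of no earlier counterexample. Ours lies in dimension five, where each flip destroys one triangle. We exhibit $\T\le_2\T'$ together with eight triangles which belong to $\T$ but not to $\T'$, and none of which can be the first of the eight to be destroyed. The verification uses only the definitions and standard facts about affine dependences.

The closest earlier work is Ziegler's counterexample, which suggested looking for such a deadlock, and Williams's description of odd-dimensional triangulations by their internal simplices \cite{W22}, which guided the construction. The positive half of the theorem uses that description, which does not depend on \cite{W21}, together with results of Rambau \cite{Ram} and Ziegler and ideas of Thomas \cite{T02,T03}. Lee and Nevo \cite{LN} found the same threshold between dimensions four and five in a different extension problem on the moment curve.

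Section~\ref{sec:back} collects the background. Section~\ref{sec:differ} gives the counterexample and carries it to larger polytopes. Section~\ref{sec:equal} proves equality in all remaining cases. Section~\ref{sec:exp} shows where the argument of \cite{W21} breaks down.

\section{Background}\label{sec:back}

We write $[m]=\{1,\dots,m\}$. Elements of a set are listed in increasing order and indexed from $0$, as in $A=(a_0,\dots,a_k)$. Sets of one-digit numbers are written as strings, such as $246$, and braces around singletons are dropped. A \emph{triangle} is a set of size three.

\subsection{Cyclic polytopes and their triangulations}

Fix reals $t_1<\dots<t_m$ and put $p_n(t)=(t,t^2,\dots,t^n)$. The \emph{cyclic polytope} $C(m,n)$ is the convex hull of the points $p_n(t_v)$, which we label by $v\in[m]$. A \emph{triangulation} is a collection of $(n+1)$-subsets of $[m]$, its \emph{simplices}, whose convex hulls cover $C(m,n)$ and meet in common faces. Its \emph{faces} are the subsets of its simplices. Which collections are triangulations does not depend on the $t_v$ \cite{Ram}.

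The minimal affine dependences are supported on the $(n+2)$-sets $S$. Up to scale, their coefficients are $\lambda_i=\prod_{j\ne i}(t_{s_i}-t_{s_j})^{-1}$, and
\begin{equation}\label{eq:height}
\textstyle\sum_i\lambda_i\,t_{s_i}^{\,n+1}=1 .
\end{equation}
The coefficients are positive on $S^+=\{s_{n+1},s_{n-1},\dots\}$ and negative on $S^-=\{s_n,s_{n-2},\dots\}$. Following \cite{OT,W22}, we write $A\wr B$ if $A=S^-$ and $B=S^+$ for some $S$. Thus $A\wr B$ means
\begin{align*}
a_0<b_0<a_1<b_1<a_2<b_2&\qquad\text{when }n=4,\\
b_0<a_0<b_1<a_1<b_2<a_2<b_3&\qquad\text{when }n=5.
\end{align*}
If $A\wr B$, then the convex hulls of $A$ and $B$ cross, so no triangulation has both as faces. We use the standard fact that any affine dependence is a sum of minimal ones whose non-zero coefficients have the same signs as its own.

The \emph{lower facets} of $S$ are the sets $S\setminus s$ with $s\in S^+$, and the \emph{upper facets} are those with $s\in S^-$. So $\sigma$ is an upper facet of $\sigma\cup z$ exactly when an odd number of elements of $\sigma$ exceed $z$. By Gale's evenness criterion, the $(n+1)$-sets $\sigma$ which are lower facets of $\sigma\cup z$ for every $z\notin\sigma$ form a triangulation, the \emph{lower triangulation}. The \emph{upper triangulation} is defined in the same way.

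The next lemma is part of Thomas's description of triangulations \cite{T02}.

\begin{lemma}\label{lem:rainbow}
If $[m]$ is divided into $n+1$ non-empty intervals, then every triangulation of $C(m,n)$ has a simplex meeting all of them.
\end{lemma}
\begin{proof}
Choose the parameters of the $j$-th interval very close to $j$. The polytope is then close to a simplex $\Delta$, and any simplex missing an interval is close to the boundary of $\Delta$. So a simplex covering the barycentre of $\Delta$ meets every interval.
\end{proof}

\subsection{The higher Stasheff--Tamari orders}

If a triangulation contains all lower facets of an $(n+2)$-set $S$, then replacing them by the upper facets gives another triangulation. This is the \emph{increasing flip} on $S$, and its inverse is a \emph{decreasing flip}. We write $\T\le_1\T'$ if a sequence of increasing flips leads from $\T$ to $\T'$.

The \emph{height function} of $\T$ is the function on $C(m,n)$ which is affine on each simplex and equals $t_v^{n+1}$ at each vertex $v$ of $\T$. Its graph is the \emph{lift} of $\T$. We write $\T\le_2\T'$ if the height function of $\T$ is everywhere at most that of $\T'$. By \eqref{eq:height}, $\T\le_1\T'$ implies $\T\le_2\T'$. The following criterion is known; compare \cite{ER,W22}.

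\begin{lemma}\label{lem:second}
We have $\T\le_2\T'$ if and only if there is no pair $A\wr B$ with $A$ a face of $\T'$ and $B$ a face of $\T$.
\end{lemma}
\begin{proof}
Given such a pair, \eqref{eq:height} shows that $\T$ is higher than $\T'$ where $A$ and $B$ cross. Conversely, suppose that $\T$ is higher at $x$. Subtract the barycentric coordinates of $x$ in $\T'$ from those in $\T$. This gives an affine dependence $\mu$ with $\sum_v\mu_vt_v^{n+1}>0$, whose positive and negative parts lie on faces of $\T$ and $\T'$ respectively. In a sign-compatible decomposition of $\mu$, some minimal dependence also satisfies this inequality. If its support is $S$, then by \eqref{eq:height} $S^+$ is a face of $\T$ and $S^-$ is a face of $\T'$.
\end{proof}

\subsection{Operations on triangulations}

The following results are not needed for the counterexample itself.

\begin{theorem}[{Rambau \cite[Theorem 4.2 and Section 5]{Ram}}]\label{thm:rambau}
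Let $\T$ be a triangulation of $C(m,n)$.
\begin{enumerate}
\item If $m\ge n+2$, then replacing $m$ by $m-1$ and discarding the simplices which shrink gives a triangulation $\T[m-1\leftarrow m]$ of $C(m-1,n)$. This operation preserves $\le_1$.
\item If $n\ge2$, then $\T\backslash m=\{\sigma\setminus m: m\in\sigma\in\T\}$ is a triangulation of $C(m-1,n-1)$. This operation reverses $\le_1$.
\item The sets $\sigma\cup(m+1)$ and $(s_0,\dots,s_{n-1},v,v+1)$, where $\sigma=(s_0,\dots,s_n)\in\T$ and $s_{n-1}<v<s_n$, form a triangulation $\widehat\T$ of $C(m+1,n+1)$.
\item On the simplices of $\T$, the relation ``an upper facet of $S$ is a lower facet of $S'$'' has no directed cycles.
\end{enumerate}
\end{theorem}

\section{Inequality of the two orders}\label{sec:differ}

We build two triangulations of $C(11,5)$ by explicit flips, show that they are comparable only in the second order, and then enlarge the polytope.

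\subsection{Two triangulations}

In dimension five, call a triangle $A$ \emph{internal} if $a_0>1$, $a_2<m$ and no two of its elements are consecutive. Whenever $A\wr B$, the triangle $A$ is internal. Let $\Int(\T)$ be the set of internal triangles which are faces of $\T$.

For a $7$-set $S$, every triangle in $S$ lies in a lower facet, and every one except $S^-$ lies in an upper facet. Hence:
\begin{equation}\label{eq:flip}
\parbox{0.82\textwidth}{an increasing flip on $S$ removes $S^-$ from $\Int(\T)$, changes no other triangle, and makes $S^+$ a face.}
\end{equation}

Now let $m=11$. The simplices of the lower triangulation are the unions of three disjoint pairs of consecutive numbers, so it has all $35$ internal triangles. The simplices of the upper triangulation consist of $1$, $11$ and two such pairs, so it has none. The \emph{mirror} $v\mapsto12-v$ preserves both triangulations, the relation $\wr$, and the notions of lower and upper facet of a $7$-set.

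\begin{lemma}\label{lem:T}
There is a triangulation $\T$ of $C(11,5)$ which has every internal triangle except
\[247,\ 248,\ 257,\ 258,\ 268,\ 357,\ 358\]
and their mirror images.
\end{lemma}
\begin{proof}
Start from the lower triangulation and flip the following sets in order. Each row lists the four lower facets of $S$. Those in the third column are unions of three pairs. Those in the fourth are upper facets from the row shown in brackets.
\begin{center}\small
\begin{tabular}{c|c|c|l|l}
&$S$&$S^-$&present at the start&created earlier\\\hline
1&2345678&357&345678, 235678,&\\
&&&234578, 234567&\\
2&1245678&257&125678, 124578, 124567&245678 (1)\\
3&1234678&247&123478, 123467&234678 (1), 124678 (2)\\
4&2345689&358&345689, 235689, 234589&234568 (1)\\
5&1245689&258&125689, 124589&245689 (4), 124568 (2)\\
6&1234689&248&123489&234689 (4), 124689 (5),\\
&&&&123468 (3)\\
7&1236789&268&236789, 126789&123689 (6), 123678 (3)
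\end{tabular}
\end{center}
No facet is listed twice, so all seven flips can be made.

The mirror images of the facets present at the start avoid $1$ and $2$. The only such facets in the table are $345678$ and $345689$, and their mirror images $456789$ and $346789$ are not in the table. So the mirrored flips use none of the same starting simplices, and they can be made next. The claim follows from \eqref{eq:flip}.
\end{proof}

Explicitly, $\Int(\T)$ consists of the sixteen internal triangles with $a_0\le3$ and $a_2\ge9$, together with $246$, $368$, $468$, $469$ and $(6,8,10)$.

\begin{lemma}\label{lem:Tprime}
There is a triangulation $\T'$ of $C(11,5)$ with $\Int(\T')=\{246,(6,8,10)\}$.
\end{lemma}
\begin{proof}
The upper facets of $(1,2,3,4,5,6,11)$ are obtained by omitting $2$, $4$ or $6$, and all three lie in the upper triangulation. Their mirror images are three different simplices of it. Make both decreasing flips and apply \eqref{eq:flip}.
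\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{thm:counter}
These triangulations satisfy $\T\le_2\T'$ and $\T\not\le_1\T'$.
\end{theorem}
\begin{proof}
Suppose that $A\wr B$ with $A$ a face of $\T'$. Then $A\in\Int(\T')\subseteq\Int(\T)$, so $B$ is not a face of $\T$. By Lemma~\ref{lem:second}, $\T\le_2\T'$.

Suppose that a sequence of increasing flips leads from $\T$ to $\T'$. By \eqref{eq:flip}, every triangulation in the sequence has $246$ and $(6,8,10)$ as faces, and has none of the fourteen triangles missing from $\T$. Let
\[\mathbf C=\{249,\ 259,\ 279,\ 379\}\cup\{(3,8,10),\ (3,7,10),\ (3,5,10),\ 359\},\]
where the second set is the mirror image of the first. All eight are faces of $\T$ and none is a face of $\T'$.

Consider the first flip which destroys a member $C$ of $\mathbf C$. It creates a face $B$ with $C\wr B$, and the other seven members survive it. Therefore
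\begin{enumerate}
\item[(a)] no triangle $A\ne C$ in $\mathbf C\cup\Int(\T')$ satisfies $A\wr B$, and
\item[(b)] $B$ contains none of the fourteen missing triangles.
\end{enumerate}
These conditions are invariant under the mirror, so four cases suffice. In each of them $b_3\ge10$.
\begin{itemize}
\item $C=249$. Here $B=(1,3,b_2,b_3)$ with $5\le b_2\le8$. If $b_2=5$, then $246\wr B$. Otherwise $259\wr B$.
\item $C=259$. Here $B=(1,b_1,b_2,b_3)$ with $b_1\in\{3,4\}$ and $6\le b_2\le8$. If $b_1=3$, then $249\wr B$. Otherwise $359\wr B$.
\item $C=279$. Here $B=(1,b_1,8,b_3)$ with $3\le b_1\le6$. If $b_1=3$, then $259\wr B$. Otherwise $379\wr B$.
\item $C=379$. Here $B=(b_0,b_1,8,b_3)$ with $b_0\in\{1,2\}$ and $4\le b_1\le6$. If $b_0=1$, then $279\wr B$. Otherwise $B$ contains $248$, $258$ or $268$.
\end{itemize}
Every case contradicts (a) or (b).
\end{proof}

\subsection{Larger polytopes}

\begin{proposition}\label{prop:grow}
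If the two orders differ for $C(m,n)$, then they differ for $C(m+1,n)$ and for $C(m+1,n+1)$.
\end{proposition}
\begin{proof}
Take any triangulations of $C(m,n)$ with $\T\le_2\T'$ and $\T\not\le_1\T'$.

Add to both the cones from the point $m+1$ over the facets of $C(m,n)$ visible from it. The new height functions agree outside $C(m,n)$, so $\le_2$ still holds. The operation $[m\leftarrow m+1]$ recovers $\T$ and $\T'$, so $\le_1$ still fails by Theorem~\ref{thm:rambau}(1).

Next, $\widehat\T\backslash(m+1)=\T$ and likewise for $\T'$, so $\widehat{\T'}\not\le_1\widehat\T$ by Theorem~\ref{thm:rambau}(2). Suppose that also $\widehat{\T'}\not\le_2\widehat\T$. Then $A\wr B$ for some faces $A$ of $\widehat\T$ and $B$ of $\widehat{\T'}$. Neither set contains consecutive numbers, and $\max A<\max B$. By Theorem~\ref{thm:rambau}(3), $B\setminus\max B$ is a face of $\T'$, and weakly increasing the last element of $A$ gives a face $A^*$ of $\T$. But $(B\setminus\max B)\wr A^*$, contrary to Lemma~\ref{lem:second}.
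\end{proof}

\begin{corollary}\label{cor:differ}
The two orders differ whenever $n\ge5$ and $m\ge n+6$.\qed
\end{corollary}

\section{Equality of the two orders}\label{sec:equal}

It remains to show that $\le_2$ implies $\le_1$ when $m\le n+5$ or $n\le4$. In the first case we pass to a higher Bruhat order. In the second we triangulate the region between the two lifts.

\subsection{Few vertices}

A collection $U$ of $(n+2)$-subsets of $[m]$ is \emph{consistent} if, for every $(n+3)$-set $H$, the set $\{h\in H:H\setminus h\in U\}$ is an initial or final segment of $H$. The consistent collections are the elements of the higher Bruhat order $B(m,n+1)$. Ziegler proved that $B(m,k)$ is ordered by inclusion when $m-k\le4$, which says the following.

\begin{theorem}[Ziegler \cite{Zie}]\label{thm:ziegler}
Let $m\le n+5$. If $U\subseteq U'$ are consistent, then $U'$ can be reached from $U$ by adding one set at a time, through consistent collections.
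\end{theorem}

Let $g(U)$ be the collection of $(n+1)$-sets $\sigma$ such that, for all $z\notin\sigma$,
\begin{equation}\label{eq:g}
\sigma\cup z\in U\iff\sigma\text{ is an upper facet of }\sigma\cup z.
\end{equation}
Thus $g(\varnothing)$ is the lower triangulation. This is a form of the map of Kapranov and Voevodsky \cite{KV}, studied in \cite{T03,W23}, and the next lemma is a known property of it.

\begin{lemma}\label{lem:g}
Let $U$ and $U'=U\cup\{S\}$ be consistent, with $S\notin U$. If $g(U)$ is a triangulation, then $g(U')$ equals $g(U)$ or is an increasing flip of it.
\end{lemma}
\begin{proof}
Only the facets $\sigma=S\setminus s$ of $S$ can be affected. Fix $z\notin S$. Since $U$ and $U'$ are both consistent on $S\cup z$, the $s\in S$ with $(S\setminus s)\cup z\in U$ are exactly those on one side of $z$. The parity of the number of elements of $S\setminus s$ exceeding $z$ also changes exactly when $s$ passes $z$. So whether \eqref{eq:g} holds for $z$ does not depend on $s$.

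If it fails for some $z\notin S$, then $g(U')=g(U)$. Otherwise, \eqref{eq:g} for $z=s$ shows that the facets of $S$ in $g(U)$ are the lower ones, and those in $g(U')$ are the upper ones.
\end{proof}

The following construction adapts Thomas's embedding of triangulations into higher Bruhat orders \cite{T03}.

\begin{lemma}\label{lem:U}
To each triangulation $\T$ one can assign a consistent collection $U(\T)$ such that $\T\subseteq g(U(\T))$, and such that $\T\le_2\T'$ implies $U(\T)\subseteq U(\T')$.
\end{lemma}
\begin{proof}
Given an $(n+2)$-set $S$, cut $[m]$ just after each of $s_0,\dots,s_n$. A \emph{transversal} for $S$ is a set with one element in each of the resulting $n+2$ intervals. Say that $S$ has \emph{sign} $\varepsilon\in\{+,-\}$ if $R^\varepsilon$ is a face of $\T$ for some transversal $R$.

Merging two adjacent intervals and applying Lemma~\ref{lem:rainbow} gives a simplex of $\T$ which is a facet of a transversal, so $S$ has a sign. The sign is unique, since $Q^-\wr R^+$ for any transversals $Q$ and $R$. Let $U(\T)$ consist of the sets of sign $+$. The relation $Q^-\wr R^+$ and Lemma~\ref{lem:second} give the claim about $\le_2$. Every set is a transversal for itself, so each $\sigma\in\T$ satisfies \eqref{eq:g}.

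For consistency, let $H=(h_0,\dots,h_{n+2})$, and cut $[m]$ after $h_0,\dots,h_{n+1}$ into intervals $K_0,\dots,K_{n+2}$. For $j\le n+1$, the intervals of $H\setminus h_j$ arise by merging $K_j$ and $K_{j+1}$. The set $H\setminus h_{n+2}$ has the same intervals as $H\setminus h_{n+1}$. So it suffices to show that, for $i<j<k\le n+1$, if $H\setminus h_i$ and $H\setminus h_k$ have sign $\varepsilon$, then so does $H\setminus h_j$.

By Lemma~\ref{lem:rainbow} there is a set $R$ with $r_l\in K_l$ for all $l$ such that $\sigma=R\setminus\{r_a,r_c\}\in\T$ for some $a\in\{i,i+1\}$ and $c\in\{k,k+1\}$. The sets $R\setminus r_a$, $R\setminus r_j$ and $R\setminus r_c$ are transversals for $H\setminus h_i$, $H\setminus h_j$ and $H\setminus h_k$. Since $\sigma$ is a facet of the first and the last, uniqueness of signs gives $r_c\notin(R\setminus r_a)^\varepsilon$ and $r_a\notin(R\setminus r_c)^\varepsilon$. The half containing an element depends only on the number of larger elements, and $a\le j<c$. Hence $(R\setminus r_j)^\varepsilon$ contains neither $r_a$ nor $r_c$, and so lies in $\sigma$.
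\end{proof}

\begin{theorem}\label{thm:few}
The two orders coincide when $m\le n+5$.
\end{theorem}
\begin{proof}
Let $\T\le_2\T'$. By Lemma~\ref{lem:U} and Theorem~\ref{thm:ziegler}, we can pass from $\varnothing$ to $U(\T)$ and on to $U(\T')$ one set at a time. By Lemma~\ref{lem:g}, applying $g$ gives a sequence of triangulations, each equal to the previous one or an increasing flip of it. The triangulation $g(U(\T))$ contains $\T$, so it equals $\T$. The same holds for $\T'$.
\end{proof}

\subsection{Low dimensions}

We use the five-dimensional case of Williams's description of odd-dimensional triangulations.

\begin{theorem}[Williams \cite{W22}]\label{thm:odd}
A set $\mathbf X$ of internal triangles is $\Int(\V)$ for some triangulation $\V$ of $C(m,5)$ if and only if it has the following two properties.

\emph{Supporting:} each $A\in\mathbf X$ lies in a set $(a_0,x,a_1,y,a_2)$ all of whose internal triangles are in $\mathbf X$.

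\emph{Bridging:} for all $A,B\in\mathbf X$,
\begin{enumerate}
\item if $a_0<b_0<a_1<b_1$ and $a_2=b_2$, then $(a_0,b_1,b_2)\in\mathbf X$;
\item if $a_0=b_0$ and $a_1<b_1<a_2<b_2$, then $(a_0,a_1,b_2)\in\mathbf X$;
\item if $a_0<b_0<a_1<b_1<a_2<b_2$, then $(a_0,a_1,b_2),(a_0,b_1,b_2)\in\mathbf X$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:four}
The two orders coincide when $n\le4$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:grow} we may take $n=4$ and $m\ge6$. Let $\T\le_2\T'$. Call a triangle $P$ \emph{low} if no triangle $Q$ of $\T'$ has $Q\wr P$, and \emph{high} if no triangle $Q$ of $\T$ has $P\wr Q$. By Lemma~\ref{lem:second}, the triangles of $\T$ and $\T'$ are both low and high. A low triangle stays low when its last element is decreased. Reversing $[m]$ exchanges the roles of $\T$ and $\T'$, and of low and high.

Let $\mathbf X$ be the set of triangles which are low, high, and internal in $C(m,5)$. For $A\in\mathbf X$, apply Lemma~\ref{lem:rainbow} to the five intervals obtained by cutting after $a_0$, on both sides of $a_1$, and before $a_2$. This gives simplices
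\begin{equation}\label{eq:two}
(a_0,e_0,a_1,e_1,c)\in\T',\qquad(d,f_0,a_1,f_1,a_2)\in\T,
\end{equation}
with $a_0<e_0,f_0<a_1<e_1,f_1<a_2$, $c\ge a_2$ and $d\le a_0$. The first simplex starts at $a_0$ because $A$ is low, and the second ends at $a_2$ because $A$ is high. Moreover $e_1\le f_1$, since otherwise $(a_0,a_1,e_1)\wr(f_0,f_1,a_2)$.

\emph{Step 1: $\mathbf X$ is supporting.} We claim that every triangle $P$ in $(a_0,e_0,a_1,f_1,a_2)$ is low. By symmetry it is then also high. If $p_1\ne f_1$, then $(p_0,p_1,c)$ is a face of $\T'$ with $c\ge p_2$, so $P$ is low. Otherwise $P=(p_0,f_1,a_2)$. Suppose that $Q\wr P$ for a triangle $Q$ of $\T'$. If $q_1>a_1$, then $Q\wr(a_1,f_1,a_2)$. If $q_1\le a_1$, then $Q\wr(p_0,e_1,c)$. Both are impossible, since these triangles are faces of $\T$ and $\T'$, and hence low.

\emph{Step 2: $\mathbf X$ is bridging.} Reversal preserves the three conditions taken together, so it suffices to show that the required triangles are low. In (1), if $Q\wr(a_0,b_1,b_2)$, then $Q\wr A$ when $q_1<a_1$, and $Q\wr B$ otherwise. In (2), if $Q\wr(a_0,a_1,b_2)$, then $Q\wr A$ when $q_2<a_2$, and $Q\wr B$ otherwise. So both triangles are low.

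In (3), \eqref{eq:two} gives faces $(a_0,a_1,c)$ and $(b_0,b_1,c')$ of $\T'$ with $c\ge a_2$ and $c'\ge b_2$. They do not cross, so $c\ge c'$, and $(a_0,a_1,b_2)$ is low. The argument for (1), applied to this triangle and $B$, shows that $(a_0,b_1,b_2)$ is low.

\emph{Step 3: the flips.} Theorem~\ref{thm:odd} gives a triangulation $\V$ of $C(m,5)$ with $\Int(\V)=\mathbf X$. We claim that each $\sigma\in\T\cup\T'$ is a face of $\V$. If not, express the barycentre of $\sigma$ in $\mathbb R^5$ through a face of $\V$, and decompose the resulting dependence. This gives a pair $A\wr B$ in dimension five, with one member in $\sigma$ and the other a face of $\V$. If $A\subseteq\sigma$, then $A\in\mathbf X$, so $A$ and $B$ are both faces of $\V$. If $B\subseteq\sigma$, then $A\in\mathbf X$, yet $(b_0,b_1,b_2)\wr A$ and $A\wr(b_1,b_2,b_3)$, so $A$ is not both low and high. Either case is a contradiction.

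The region between the lifts of $\T$ and $\T'$ is therefore a union of simplices of $\V$. If $\T\ne\T'$, choose one of these which is minimal for the relation in Theorem~\ref{thm:rambau}(4). All its lower facets lie in $\T$. Flipping it removes it from the region, and repeating this leads to $\T'$.
\end{proof}

\section{Expanding triangulations}\label{sec:exp}

We close by locating the error in \cite{W21}. Numbering refers to the arXiv version of June 2021; we have not compared the proof in the journal version.

Call $H$ a \emph{subpolytope} of a triangulation if the simplices contained in $H$ triangulate its convex hull. The proof in \cite{W21} finds a flip in a contracted triangulation and carries it back to the original. For this it uses Lemma~3.4 and its generalisation, Lemma~3.5. These imply that if $H\ni m-1$ is a subpolytope of $\T[m-1\leftarrow m]$, then one of $H$, $(H\setminus(m-1))\cup m$ and $H\cup m$ is a subpolytope of $\T$. This fails already in dimension three.

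\begin{example}
Starting from the upper triangulation $\{1237,1347,1457,1567\}$ of $C(7,3)$, make the decreasing flips on $13457$, $13567$ and $12367$. The result is
\[\T=\{1236,\ 1267,\ 1345,\ 1356,\ 2367,\ 3457,\ 3567\}.\]
Then $\T[6\leftarrow7]=\{1236,1345,1356,3456\}$ has the subpolytope $H=13456$. But the convex hull of $13456$ has the facet $346$, and those of $13457$ and $134567$ have the facet $137$. Neither triangle is a face of $\T$.
\end{example}

The proof of Lemma~3.4 assumes that a section of the vertex figure which passes through a subpolytope restricts to a section of that subpolytope. In the example the section is the path $12,23,35$. It enters the quadrilateral $1345$ at the vertex $3$, so its restriction is not a path from $1$ to $5$. By Theorem~\ref{thm:counter}, the argument cannot be repaired.

\end{document}
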